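\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\mathrm{wt}}

\title[Null Homotopies of Curves Traced Any Number of Times]{On the Minimum Area of Null Homotopies of Curves Traced Any Number of Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A(n\cdot\gamma)$ be the least area of a null homotopy of a closed plane curve $\gamma$ traced $n$ times. We show that, up to an arbitrarily small error, the triangle inequality is the only restriction on the sequence $A(\gamma),A(2\cdot\gamma),\dots$. In particular $A(p\cdot\gamma)/A(\gamma)$ can be arbitrarily small for every $p\ge2$. This answers a question of Nie and disproves a conjecture of K\k{e}dra, Libman and Nie. More generally, every separable abelian metric group embeds isometrically in the asymptotic cone of a non-abelian free group with the cancellation norm. For $p=2$ we also find the optimal order of the ratio in terms of word length.
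\end{abstract}
\maketitle

\section{Introduction}

A curve traced several times can be unexpectedly easy to fill. L. C. Young \cite{lyoung} found a closed curve in $\R^4$ whose double has less than twice its filling area, and F. Morgan \cite{morgan} and B. White \cite{white} extended this to all multiples. For fillings by integral chains the saving is limited. R. Young \cite{ryoung} proved that, in a Euclidean space of fixed dimension, the filling volume of a cycle is at most a constant times that of its double.

In 2014, Z. Nie \cite{nie} showed that there is no such limit for fillings by discs, even in the plane. He identified the least area $A(\gamma)$ of a null homotopy with a weighted version of the cancellation norm $\|\cdot\|$ of \cite{bgkm} on a free group. He then built words $w$ of length $m^{O(m)}$ with $\|w\|=\Theta(m^2)$ and $\|w^2\|=\Theta(m)$. He left two problems open: whether anything similar happens for odd primes $p$ in place of $2$, and how short such words can be.

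In 2026, J. K\k{e}dra, A. Libman and Z. Nie \cite{kln} moved these examples to the free group of rank two and deduced that its asymptotic cone has elements of order $2$. For cubes they conjectured the opposite behaviour, namely $\|w^3\|>\|w\|$ for every $w\ne1$. For commutator length, O. Kharlampovich and A. Myasnikov \cite{km} had found an unbounded sequence whose squares are bounded; see \cite{bif}, where the case of cubes is posed as a problem.

This paper treats all multiples at once. The function $n\mapsto A(|n|\cdot\gamma)$ is always a seminorm on $\Z$. We prove that for every seminorm $\alpha$ on $\Z$ and every $\varepsilon>0$ there is a closed polygonal plane curve $\gamma$ with
$$|A(n\cdot\gamma)-\alpha(n)|\le\varepsilon n\qquad\text{for all }n\ge1$$
(see Theorem \ref{main-curve}). Hence Nie's phenomenon occurs for every $p\ge 2$, and the conjecture of \cite{kln} is false (see Corollary \ref{multiples}). The proof works for $\Z^r$ as well. It shows that the asymptotic cone contains an isometric copy of every separable abelian metric group, and in particular elements of every finite order (see Corollary \ref{cone}).

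We also settle the second problem. There are words of length at most $C^m$ with $\|w\|\ge m$ and $\|w^2\|\le6$ (see Theorem \ref{sharp}). This matches the reversed inequality of \cite{nie} up to a constant factor. For odd $p$ we obtain no comparable length estimate, since the proof of the main theorem uses compactness.

The sections are arranged in the following way.

In Section 2, we recall the weighted cancellation norm and prove some lemmas on foldings.

In Section 3, we define realizable seminorms and show that they are closed under direct sums.

In Section 4, we recall how the norm measures the area of a null homotopy.

In Section 5, we prove that every seminorm on $\Z^r$ is realizable.

In Section 6, we show that the reversed inequality for squares is sharp.

\section{Weighted Cancellation Norm}

\begin{definition}
A weighted free group is a free group $F$ with a finite basis $X$ and weights $\wt(x)=\wt(x^{-1})>0$ for $x\in X$. Write the letters of a word around a circle. A folding is a set of disjoint pairs of positions such that each pair carries mutually inverse letters and no two pairs cross when drawn as chords. Its cost is the total weight of the unpaired letters. The norm $\|g\|$ of $g\in F$ is the least cost of a folding of a word representing $g$.
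\end{definition}

By \cite[Theorems 2.8 and 2.10]{nie}, which extend results of \cite{bgkm}, this number does not depend on the word and defines a conjugation-invariant norm. It equals the least total weight of the letters in an expression of $g$ as a product of conjugates of letters.

We use the following consequences without comment. The metric $d(g,h)=\|g^{-1}h\|$ is bi-invariant. Removing a factor $h$ from a product moves the product by $\|h\|$. A homomorphism that sends each letter to an element of norm at most its weight does not increase norms. The norm of a fixed element depends continuously on the weights. Finally, the homomorphism $\sigma\colon F\to\R$ with $\sigma(x)=\wt(x)$ for $x\in X$ satisfies $|\sigma(g)|\le\|g\|$.

The symbol $\mathbf F_2$ denotes the free group on two letters of weight $1$. Versions of the next two lemmas appear in \cite{kln}.

\begin{lemma}\label{project}
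Let $X=Y\sqcup Z$, and let $\pi_Y$ and $\pi_Z$ be the homomorphisms erasing the letters outside $Y$ and outside $Z$. Then $\|g\|\ge\|\pi_Y(g)\|+\|\pi_Z(g)\|$.
\end{lemma}
\begin{proof}
A folding splits into a folding of the letters from $Y$ and a folding of the letters from $Z$.
\end{proof}

\begin{lemma}\label{cut}
Choose $n$ pairs of a folding. Their chords cut the disc into $n+1$ regions. Let $w_0,\dots,w_n$ be the cyclic words read around these regions, with the $2n$ chosen letters omitted. Then the cost of the folding is at least $\sum_i\|w_i\|$.
\end{lemma}
\begin{proof}
Every other pair lies in a single region, so the folding restricts to a folding of each $w_i$.
\end{proof}

\begin{lemma}\label{blocks}
Let $y\in X$. Suppose that the occurrences of $y^{\pm1}$ in a word are divided into blocks, each consisting of $B$ occurrences with the same exponent. Suppose that a folding leaves $U$ of these occurrences unpaired. Then we can choose some pairs of the folding, all on the letters $y^{\pm1}$, so that no block contains two chosen letters and at most $U/B$ blocks contain none.
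\end{lemma}
\begin{proof}
Form the bipartite multigraph whose vertices are the blocks and whose edges are the pairs on $y^{\pm1}$. All degrees are at most $B$. By K\"onig's edge colouring theorem, the edges split into $B$ matchings. A block with $u$ unpaired letters is missed by exactly $u$ of them. So some matching misses at most $U/B$ blocks.
\end{proof}

\begin{lemma}\label{powers}
Given positive integers $B_x$ for $x\in X$, let $F'$ be the group $F$ with the weights $\wt(x)/B_x$. The homomorphism $F\to F'$ with $x\mapsto x^{B_x}$ preserves norms.
\end{lemma}
\begin{proof}
It does not increase norms. Conversely, take a folding of a substituted word, with $U_x$ unpaired letters $x^{\pm1}$. Apply Lemma \ref{blocks} for each $x$, with the substituted powers as blocks. The chosen pairs give a folding of the original word of cost at most $\sum_x\wt(x)U_x/B_x$, which is the cost of the given folding.
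\end{proof}

The last lemma is a weighted form of the reduction to rank two used in \cite{kln}.

\begin{lemma}\label{rank-two}
Suppose that the basis $x_1,\dots,x_k$ of $F$ has integer weights, and let $L$ be a positive integer. Define $\Psi\colon F\to\mathbf F_2=\langle x,y\rangle$ by $\Psi(x_i)=y^{iL}x^{\wt(x_i)}y^{-iL}$. Then $\|\Psi(g)\|=\|g\|$ whenever $\|g\|\le L$.
\end{lemma}
\begin{proof}
Clearly $\|\Psi(g)\|\le\|g\|$. Suppose that a folding of the substituted word costs less than $\|g\|$. If it pairs a letter $x^{\pm1}$ coming from $x_i$ with one coming from $x_j$, then the subword between them has exponent sum $\pm(i-j)L$ in $y$. That subword contains at least $|i-j|L$ unpaired letters, so $i=j$. Now erase the letters $y^{\pm1}$ and rename each $x$ after the $x_i$ it came from. We get a folding, of cost less than $\|g\|$ for unit weights, of the word obtained by substituting $x_i\mapsto x_i^{\wt(x_i)}$. This contradicts Lemma \ref{powers}.
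\end{proof}

\section{Realizable Seminorms}

A free group has no non-cyclic abelian subgroups, but it has elements that nearly commute. This section makes that precise. We write $|v|$ for the $\ell^1$-norm of $v\in\Z^r$.

\begin{definition}
A seminorm on an abelian group is a function $\nu\ge0$ with $\nu(0)=0$, $\nu(-u)=\nu(u)$ and $\nu(u+v)\le\nu(u)+\nu(v)$. A profile is a pair $(\nu,\theta)$, where $\nu$ is a seminorm and $\theta$ is a homomorphism to $\R$ with $|\theta|\le\nu$.
\end{definition}

For sequences $g_j,h_j\in F_j$ in weighted free groups, write $g_j\approx h_j$ if $d(g_j,h_j)\to0$. By bi-invariance, such relations can be multiplied and inverted like equalities.

\begin{definition}
A model of a profile $(\nu,\theta)$ on $\Z^r$ is a sequence of maps $\varphi_j\colon\Z^r\to F_j$ to weighted free groups such that, for all $u,v\in\Z^r$,
$$\varphi_j(u)\varphi_j(v)\approx\varphi_j(u+v),\qquad\|\varphi_j(u)\|\to\nu(u),\qquad\sigma(\varphi_j(u))\to\theta(u).$$
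A profile is realizable if it has a model.
\end{definition}

Equivalently, for each finite set and each $\varepsilon>0$, there is a single map satisfying the three conditions on that set with error less than $\varepsilon$. So realizability passes to pointwise limits. It also passes to pullbacks by homomorphisms and, by rescaling the weights, to positive multiples.

The next lemma produces an element that nearly commutes with a prescribed subgroup. It is the usual F\o lner averaging over a box. For a single element $u$ it gives the word $(yu)^Lu^{-L}$, which is close in spirit to the twisted elements of \cite{nie}.

\begin{lemma}\label{average}
Let $(\varphi_j)$ be a model of a profile $(\nu,\theta)$ on $V=\Z^r$, and let $C$ be a subgroup of $V$. There are nonempty finite ordered sets $Q_j\subset C$ with the following properties.
\begin{enumerate}[(a)]
\item Fix $\omega>0$, adjoin to $F_j$ a letter $y$ of weight $\omega/|Q_j|$, and put
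$$t_j=\prod_{q\in Q_j}\varphi_j(q)\,y\,\varphi_j(q)^{-1}.$$
Then $\varphi_j(c)t_j\approx t_j\varphi_j(c)$ for every $c\in C$.
\item Fix $n\ge1$ and a finite set $E\subset V$. Then
$$\|\varphi_j(v_1)^{e_1}\cdots\varphi_j(v_n)^{e_n}\|-\nu(e_1v_1+\dots+e_nv_n)\to0$$
uniformly over $v_i\in E\cup Q_j$ and $e_i=\pm1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c_1,\dots,c_k$ be a basis of $C$. Choose integers $L=L_j\to\infty$ so slowly that, for all large $j$,
$$d\bigl(\varphi_j(u)\varphi_j(v),\varphi_j(u+v)\bigr)\le L^{-k-1},\qquad\bigl|\|\varphi_j(u)\|-\nu(u)\bigr|\le L^{-k-1}$$
whenever $|u|,|v|\le L^2$. Let $Q_j=\{\sum_i m_ic_i\mid0\le m_i<L\}$, and order $C$ lexicographically.

The vectors in (b) and their partial sums have size $O(L)$. Also $\|\varphi_j(0)\|\le L^{-k-1}$, so $\varphi_j(v_i)^{-1}$ is within $2L^{-k-1}$ of $\varphi_j(-v_i)$. The difference in (b) is therefore $O(L^{-k-1})$.

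It suffices to prove (a) for $c=c_i$. The element $\varphi_j(c_i)t_j\varphi_j(c_i)^{-1}$ is a product of $L^k$ conjugates of $y$, with conjugators $\varphi_j(c_i)\varphi_j(q)$. Replacing these by $\varphi_j(c_i+q)$ moves the product by at most $2/L$ and gives the ordered product over $Q_j+c_i$. This product and $t_j$ both become the ordered product over $Q_j\cap(Q_j+c_i)$ after $L^{k-1}$ factors are removed from each. Each factor has norm $\omega/L^k$. So the total distance is at most $(2+2\omega)/L$.
\end{proof}

\begin{theorem}\label{product}
If $(\nu,\theta)$ is realizable on $\Z^r$ and $(\nu',\theta')$ is realizable on $\Z^{r'}$, then the profile $(u,u')\mapsto\bigl(\nu(u)+\nu'(u'),\,\theta(u)+\theta'(u')\bigr)$ is realizable on $\Z^r\oplus\Z^{r'}$.
\end{theorem}
\begin{proof}
Let $(\varphi_j)$ be a model of $(\nu,\theta)$, and take $Q_j$ from Lemma \ref{average} with $C=\Z^r$. Fix one map $\varphi'\colon\Z^{r'}\to F(Y)$ from a model of $(\nu',\theta')$. Adjoin to $F_j$ a copy of each $y\in Y$, with the new weight $\wt(y)/|Q_j|$. Define a homomorphism $\Phi_j$ on $F(Y)$ and a map $\psi_j$ by
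$$\Phi_j(y)=\prod_{q\in Q_j}\varphi_j(q)\,y\,\varphi_j(q)^{-1},\qquad\psi_j(u,u')=\varphi_j(u)\,\Phi_j(\varphi'(u')).$$

The homomorphism $\Phi_j$ preserves $\sigma$ and does not increase norms. Erasing the letters of $Y$ sends $\Phi_j(y)$ to $1$, and erasing the other letters sends it to $y^{|Q_j|}$. By Lemmas \ref{project} and \ref{powers},
$$\|\psi_j(u,u')\|=\|\varphi_j(u)\|+\|\varphi'(u')\|.$$
The same identity holds with $\sigma$ in place of the norm.

Each $\varphi'(u')$ is a word independent of $j$. So Lemma \ref{average}(a) shows that $\Phi_j(\varphi'(u'))$ commutes with $\varphi_j(u)$ up to $\approx$. It follows that, on any given arguments, the upper limit of each of the three errors of $\psi_j$ is at most the corresponding error of $\varphi'$. We may take $\varphi'$ as accurate as we like on any finite set, and this proves the theorem.
\end{proof}

\begin{corollary}\label{convex}
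Sums and convex combinations of realizable profiles on $\Z^r$ are realizable. For every homomorphism $\theta\colon\Z^r\to\R$ and every $\eta>0$, the profile $(|\theta|+\eta|\cdot|,\theta)$ is realizable.
\end{corollary}
\begin{proof}
For sums, pull back the profile of Theorem \ref{product} along the diagonal. The profile $(|\theta|,\theta)$ has the model $\varphi_j(u)=x^{\lfloor j\theta(u)\rfloor}$ with $\wt(x)=1/j$. Add to it the profiles $(|\chi|,\chi)$ and $(|\chi|,-\chi)$, where $\chi$ runs over the coordinate functions multiplied by $\eta/2$.
\end{proof}

\section{Minimum Area of Homotopy}

The area of a piecewise smooth map $H\colon S^1\times[0,1]\to\R^2$ is $\iint|\det DH|$. For a piecewise smooth closed plane curve $\gamma$, let $A(\gamma)$ be the least area of a homotopy from $\gamma$ to a constant curve. We use the following result of Nie \cite[Theorem 4.1]{nie}; see also \cite{cfmmw}.

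\begin{theorem}\label{dictionary}
Suppose that the complement of $\gamma$ has finitely many components. Regard the fundamental group of the image of $\gamma$ as a free group with one generator encircling each bounded component, weighted by the area of that component. If $\gamma$ represents $w$, then $A(\gamma)=\|w\|$.
\end{theorem}

\begin{corollary}\label{curves}
For every such curve, $n\mapsto A(|n|\cdot\gamma)$ is a seminorm on $\Z$. For every element $w$ of a weighted free group, there is a closed polygonal plane curve $\gamma$ with $A(n\cdot\gamma)=\|w^n\|$ for all $n\ge1$.
\end{corollary}
\begin{proof}
The curve $n\cdot\gamma$ represents $w^n$, which gives the first statement. For the second, draw a row of adjacent rectangles whose areas are the weights. Let $\gamma$ be a loop representing $w$ in the union of their boundaries. By adding detours that retrace themselves, we may assume that it covers this union.
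\end{proof}

\section{Main Construction}

In this section we prove that every profile is realizable. The construction raises a realizable seminorm at one point while keeping it fixed at finitely many others.

An informal example shows the idea. Suppose that $u_1,u_2,u_3$ commute and that $t$ commutes with each $u_i^3u_k^{-3}$. Put $\beta=u_1u_2u_3$. The element
$$W=u_i^3\cdot t\,(\beta u_i^{-3})\,t^{-1}$$
does not depend on $i$. Write $W^3$ using $i=1,2,3$ in turn. It becomes trivial when the three factors $u_i^3$ are removed. So if the norms of the three coordinates add up, then $W^3$ costs no more than $\beta^3$. On the other hand, a heavy $t$ separates the two factors of $W$ and makes $W$ more expensive than $\beta$. Theorem \ref{product} supplies new commuting copies of $W$, and the step can be repeated.

\begin{theorem}\label{main}
Every profile on $\Z^r$ is realizable.
\end{theorem}

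Before proving it, we derive the results announced in the introduction.

\begin{theorem}\label{main-curve}
Let $\alpha$ be a seminorm on $\Z$ and let $\varepsilon>0$. There is a closed polygonal plane curve $\gamma$ with
$$|A(n\cdot\gamma)-\alpha(n)|\le\varepsilon n\qquad\text{for all }n\ge1.$$
If $\inf_{n\ge1}\alpha(n)/n>0$, we can require the error to be at most $\varepsilon\alpha(n)$ instead.
\end{theorem}
\begin{proof}
Let $\lambda=\inf_{n\ge1}\alpha(n)/n$ and $\theta(n)=\lambda n$. Take a model $(\varphi_j)$ of $(\alpha,\theta)$ and put $w_j=\varphi_j(1)$. Then $\sigma(w_j)\to\lambda$, and $\|w_j^n\|\to\alpha(n)$ for each $n$.

Fix $N\ge1$ with $\alpha(N)<(\lambda+\varepsilon/3)N$. We have $\|w_j^n\|\ge n\sigma(w_j)$, and we can bound $\|w_j^n\|$ from above by dividing $n$ by $N$ with remainder. So for all large $j$ and all $n\ge1$,
$$(\lambda-\varepsilon/3)n\le\|w_j^n\|\le(\lambda+\varepsilon/3)n+N(\alpha(1)+1).$$
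The number $\alpha(n)$ lies in the same interval. Hence $|\,\|w_j^n\|-\alpha(n)|\le\varepsilon n$ for $n\ge n_0$, where $n_0$ does not depend on $j$. For $j$ large enough this also holds for $n<n_0$. Now apply Corollary \ref{curves}. For the last statement, replace $\varepsilon$ by $\varepsilon\lambda$.
\end{proof}

\begin{corollary}\label{multiples}
Let $p\ge2$ and $\varepsilon>0$. There are a closed polygonal plane curve $\gamma$ and an element $w\in\mathbf F_2$ such that
$$A(p\cdot\gamma)<\varepsilon A(k\cdot\gamma)\quad\text{and}\quad\|w^p\|<\varepsilon\|w^k\|\qquad\text{for }1\le k<p.$$
\end{corollary}
\begin{proof}
Let $\alpha(n)=0$ if $p$ divides $n$, and $\alpha(n)=1$ otherwise. The preceding proof gives the curve, and it gives an element of a weighted free group satisfying the strict inequalities. Approximate the weights by rational numbers, clear denominators, and apply Lemma \ref{rank-two}.
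\end{proof}

Let $F$ be a free group with unit weights and let $\mathcal U$ be a non-principal ultrafilter on the positive integers. The asymptotic cone of $F$ is the group of sequences $(g_n)$ with $\|g_n\|/n$ bounded, modulo those with $\lim_{\mathcal U}\|g_n\|/n=0$. It is complete for the norm $\lim_{\mathcal U}\|g_n\|/n$; see \cite{kln}.

\begin{corollary}\label{cone}
Every separable abelian group $G$ with an invariant metric embeds, by an isometric homomorphism, in the asymptotic cone of every non-abelian free group, for every $\mathcal U$.
\end{corollary}
\begin{proof}
By Lemma \ref{project} it suffices to treat $\mathbf F_2$. Map the free abelian group $P$ of countably infinite rank onto a dense subgroup of $G$, and let $\nu$ be the pullback of the norm of $G$.

Fix $\varepsilon>0$ and a finite set $E\subset P$, which lies in some $\Z^r$. Theorem \ref{main} with $\theta=0$ gives a map from $\Z^r$ to a weighted free group with errors less than $\varepsilon$ on $E$. Replace each weight $\wt(x)$ by $\lceil n\,\wt(x)\rceil$ and apply Lemma \ref{rank-two}. For every large $n$ we obtain a map $\psi_n\colon P\to\mathbf F_2$, arbitrary outside $\Z^r$, with
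$$\bigl|\|\psi_n(u)\|/n-\nu(u)\bigr|<2\varepsilon,\qquad d\bigl(\psi_n(u)\psi_n(v),\psi_n(u+v)\bigr)/n<2\varepsilon$$
for $u,v\in E$. Let $E$ exhaust $P$ and let $\varepsilon$ tend to $0$, slowly as $n\to\infty$. Then $u\mapsto(\psi_n(u))_n$ is a homomorphism to the cone under which $u$ has norm $\nu(u)$. It descends to the dense subgroup of $G$ and extends to $G$ by completeness.
\end{proof}

Theorem \ref{main} follows from the next statement, which is the general form of the example above.

\begin{theorem}\label{raise}
Let $(\nu,\theta)$ be a realizable profile on $\Z^r$ with $\nu\ge\eta|\cdot|$ for some $\eta>0$. Suppose that $g\ne0$ satisfies
\begin{equation}\label{strict}
\nu(g)<\nu(u)+\nu(g-u)\qquad\text{for all }u\notin\{0,g\}.
\end{equation}
Let $S$ be a nonempty finite subset of $\Z^r\setminus\{0,g,-g\}$. Then there is a realizable profile $(\nu',\theta)$ with $\nu'\ge\nu$ everywhere, $\nu'=\nu$ on $S$, and $\nu'(g)>\nu(g)$.
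\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{raise}]
Let $(\alpha_0,\theta)$ be a profile. Take $\eta>0$ and $R\ge2$, let $T=\{s\in\Z^r\mid|s|\le R\}$, and put
$$\alpha(v)=\inf\Bigl\{\sum_i\bigl(\alpha_0(s_i)+\eta|s_i|\bigr)\Bigm|s_i\in T,\ \sum_is_i=v\Bigr\}.$$
This is a seminorm with $\alpha\ge\alpha_0+\eta|\cdot|$, and equality holds on $T$. It tends to $\alpha_0$ pointwise as $\eta\to0$ and $R\to\infty$, so it suffices to realize $(\alpha,\theta)$. Note that a seminorm which is at most $\alpha$ on $T$ is at most $\alpha$ everywhere.

Let $K$ be the set of seminorms $\nu$ such that $(\nu,\theta)$ is realizable and $\eta|\cdot|\le\nu\le\alpha$. It contains $|\theta|+\eta|\cdot|$ by Corollary \ref{convex}, and it is compact under pointwise convergence. The function $\sum_v2^{-|v|}\nu(v)$ is continuous on $K$, because $\alpha$ grows at most linearly. Let $\nu\in K$ maximize it, and suppose that $\nu\ne\alpha$.

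Among the points with $\nu(g)<\alpha(g)$, choose one with $\nu(g)$ least. This is possible because $\nu\ge\eta|\cdot|$. We claim that $g$ satisfies \eqref{strict}. Otherwise $\nu(g)=\nu(u)+\nu(g-u)$ with both terms positive, and hence both smaller than $\nu(g)$. Then $\nu=\alpha$ at $u$ and at $g-u$, so $\alpha(g)\le\nu(g)$, a contradiction.

Apply Theorem \ref{raise} with $S=T\setminus\{0,g,-g\}$. For small $\lambda>0$, the seminorm $(1-\lambda)\nu+\lambda\nu'$ is at most $\alpha$ on $S\cup\{0,g,-g\}$, and hence everywhere. By Corollary \ref{convex} it belongs to $K$. It is at least $\nu$ everywhere and larger at $g$, which contradicts the choice of $\nu$.
\end{proof}

We now construct the profile in Theorem \ref{raise}. Choose a surjective homomorphism $\chi\colon\Z^r\to\Z$ that does not vanish at any point of $S\cup\{g\}$, and choose $e$ with $\chi(e)=1$. Seminorms are even, so after changing signs we may assume that $\chi>0$ on $S\cup\{g\}$. For $r=1$ one simply takes $\chi(u)=u$ and $e=1$. Put
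$$I=\{0\}\cup\{(s,k)\mid s\in S,\ 1\le k\le\chi(s)\},\qquad V=(\Z^r)^I,$$
and let $\Delta\colon\Z^r\to V$ be the diagonal map. On $V$ define
$$\bar\nu(v)=\frac1{|I|}\sum_{i\in I}\nu(v(i)),\qquad\bar\theta(v)=\frac1{|I|}\sum_{i\in I}\theta(v(i)).$$
By Theorem \ref{product}, this profile has a model $(\varphi_j)$.

Let $z_{s,k}\in V$ have the entry $s$ at the index $(s,k)$ and $0$ elsewhere. Let $C\subset V$ be the subgroup generated by $\Delta(\ker\chi)$ and all differences $z_{s,k}-z_{s',k'}$. Let $a$ be one of the vectors $z_{s,k}$, and let $b=\Delta(e)-a$. Take $Q_j$, $y$ and $t_j$ from Lemma \ref{average} for this subgroup, with $\omega=\nu(g)+1$. Define
$$W_j=\varphi_j(a)\,t_j\,\varphi_j(b)\,t_j^{-1},\qquad\psi_j(u)=W_j^{\chi(u)}\,\varphi_j\bigl(\Delta(u-\chi(u)e)\bigr).$$

By Lemma \ref{average}(a), $W_j$ commutes up to $\approx$ with $\varphi_j(c)$ for each $c\in C$. Since $\Delta(u-\chi(u)e)\in C$, we get $\psi_j(u)\psi_j(v)\approx\psi_j(u+v)$. We also have $\sigma(\psi_j(u))\to\bar\theta(\Delta(u))=\theta(u)$. The norms $\|W_j\|\le\|\varphi_j(a)\|+\|\varphi_j(b)\|$ are bounded. So, after passing to a subsequence, the limit
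$$\nu'(u)=\lim_j\|\psi_j(u)\|$$
exists for every $u$, and $(\psi_j)$ is a model of the profile $(\nu',\theta)$. The bounds in the next two subsections complete the proof of Theorem \ref{raise}. We omit the index $j$ from now on.

\subsection{Upper Bounds}

\begin{lemma}
We have $\nu'(s)\le\nu(s)$ for every $s\in S$.
\end{lemma}
\begin{proof}
Let $n=\chi(s)$ and $c=\Delta(s-ne)\in C$. Since $z_{s,k}-a\in C$, Lemma \ref{average}(a) gives
$$W\approx\varphi(z_{s,k})\,t\,\varphi(\Delta(e)-z_{s,k})\,t^{-1}\quad(1\le k\le n),\qquad\varphi(c)\approx t\,\varphi(c)\,t^{-1}.$$
In $\psi(s)=W^n\varphi(c)$, use the $k$th of these expressions for the $k$th factor $W$, and the last one for $\varphi(c)$. Removing the factors $\varphi(z_{s,k})$ leaves, up to $\approx$, the element $t\,\varphi(\Delta(s)-\sum_kz_{s,k})\,t^{-1}$. Therefore
$$\nu'(s)\le\sum_{k=1}^n\bar\nu(z_{s,k})+\bar\nu\Bigl(\Delta(s)-\sum_{k=1}^nz_{s,k}\Bigr)=\frac n{|I|}\nu(s)+\frac{|I|-n}{|I|}\nu(s)=\nu(s).\qedhere$$
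\end{proof}

\subsection{Lower Bounds}

\begin{lemma}
We have $\nu'(u)\ge\nu(u)$ for every $u\in\Z^r$.
\end{lemma}
\begin{proof}
Erasing $y$ sends $t$ to $1$. So it sends $\psi(u)$ to an element $\approx\varphi(\Delta(u))$, whose norm tends to $\nu(u)$.
\end{proof}

Only finitely many $u$ satisfy $\nu(u)\le\nu(g)+1$. So \eqref{strict} gives $\delta\in(0,1]$ with
\begin{equation}\label{gap}
\nu(u)+\nu(g-u)\ge\nu(g)+\delta\qquad\text{for all }u\notin\{0,g\}.
\end{equation}
For the rest of this section let $n=\chi(g)\ge1$.

\begin{lemma}\label{arithmetic}
Take $n$ elements of $a+C$ and $n$ elements of $b+C$ with total sum $\Delta(g)$. Divide them into $n+1$ nonempty classes, none of which mixes the two kinds, and let $v_0,\dots,v_n$ be the sums of the classes. Then
$$\bar\nu(v_0)+\dots+\bar\nu(v_n)\ge\nu(g)+\delta/|I|.$$
\end{lemma}
\begin{proof}
At each index of $I$, the entries of $v_0,\dots,v_n$ add up to $g$. Their $\nu$-values therefore add up to at least $\nu(g)$. By \eqref{gap}, they add up to at least $\nu(g)+\delta$ if one of the entries lies outside $\{0,g\}$. So it suffices to refute the assumption that every entry of every $v_i$ lies in $\{0,g\}$.

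The homomorphism $v\mapsto\chi(v(0))$ equals $0$ on $a+C$ and $1$ on $b+C$. On the sum of a class of $k$ elements of $b+C$ it equals $k>0$. The entry of that sum at $0$ must then be $g$, so $k=n$. Thus all the elements of $b+C$ form one class, and the other $n$ classes are singletons. Let $v\in a+C$ be one of these singletons, and write
$$v=\Delta(u)+\sum_{s,k}m_{s,k}z_{s,k},\qquad u\in\ker\chi,\quad m_{s,k}\in\Z,\quad\sum_{s,k}m_{s,k}=1.$$
Here $u=v(0)$ lies in $\{0,g\}$ and $\chi(g)>0$, so $u=0$. Hence $m_{s,k}\,s\in\{0,g\}$ for all $(s,k)$. Applying $\chi$ shows that every $m_{s,k}$ is nonnegative, so one of them equals $1$. The corresponding $s$ equals $g$, although $g\notin S$.
\end{proof}

\begin{lemma}
We have $\nu'(g)\ge\nu(g)+\delta/|I|$.
\end{lemma}
\begin{proof}
Put $c=\Delta(g-ne)\in C$. Write out
$$\psi(g)=\bigl(\varphi(a)\,t\,\varphi(b)\,t^{-1}\bigr)^n\varphi(c)$$
as a word, using the defining product for $t$ and making no cancellations. Take a folding of least cost. The letters $y^{\pm1}$ form $2n$ blocks of size $|Q|$, one for each copy of $t^{\pm1}$. If at least $|Q|$ of these letters are unpaired, the cost is at least $\omega=\nu(g)+1$, which is enough.

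Otherwise Lemma \ref{blocks} gives $n$ pairs of the folding that meet each block exactly once. The chosen letters alternate between $y$ and $y^{-1}$ around the circle and divide it into $2n$ arcs. Let the chosen letter in the $i$th copy of $t$ belong to the factor indexed by $q_i\in Q$. Define $q_i'\in Q$ in the same way for the $i$th copy of $t^{-1}$, and put $q_0'=q_n'$. After the letters $y^{\pm1}$ are erased, the arcs from $y$ to $y^{-1}$ and the arcs from $y^{-1}$ to $y$ represent, respectively,
$$\varphi(q_i)^{-1}\varphi(b)\varphi(q_i')\qquad\text{and}\qquad\varphi(q_{i-1}')^{-1}\varphi(a)\varphi(q_i)\qquad(1\le i\le n),$$
except that the second word has an extra factor $\varphi(c)$ for $i=1$. Attach to these arcs the vectors $b-q_i+q_i'$ and $a-q_{i-1}'+q_i$, adding $c$ to the second one for $i=1$. We obtain $n$ elements of $b+C$ and $n$ elements of $a+C$, with total sum $n(a+b)+c=\Delta(g)$.

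The $n$ chords cut the disc into $n+1$ regions, each bordered by at least one arc. Every chord joins a $y$ to a $y^{-1}$. Going around a region, an arc that ends at $y^{-1}$ is therefore followed by an arc that starts at $y$, and conversely. So all the arcs of a region are of the same kind. Let $v_0,\dots,v_n$ be the sums of the attached vectors over the regions.

Erasing $y$ does not increase norms. So Lemma \ref{cut} and Lemma \ref{average}(b) give
$$\|\psi(g)\|\ge\bar\nu(v_0)+\dots+\bar\nu(v_n)-o(1)\qquad(j\to\infty).$$
Lemma \ref{arithmetic} finishes the proof.
\end{proof}

\section{Sharpness of the Reversed Inequality}

Nie \cite[Theorem 6.1]{nie} proved that $\|w\|\le\frac{m+1}2\|w^2\|$ for every word $w$ of length at most $2^m$. His examples need length $m^{O(m)}$ to reach a ratio of order $m$. In this section we show that exponential length is enough, even with $\|w^2\|$ bounded.

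\begin{theorem}\label{sharp}
There is a constant $C$ such that for every $m\ge1$ some word $w\in\mathbf F_2$ of length at most $C^m$ satisfies $\|w\|\ge m$ and $\|w^2\|\le6$. Consequently, the largest value of $\|w\|/\|w^2\|$ over nontrivial $w\in\mathbf F_2$ of length at most $\ell$ is $\Theta(\log\ell)$.
\end{theorem}

We use one-sided curves on the projective plane, which Nie names as the inspiration for his examples. The idea of iterating a mapping class of a non-orientable surface is raised, for commutator length, in \cite{bif}.

Let $N$ be the projective plane with three punctures. Its fundamental group is
$$F=\langle x_0,x_1,x_2,x_3\mid x_0^2=x_1x_2x_3\rangle,$$
where $x_1,x_2,x_3$ encircle the punctures. This group is free on $x_0,x_1,x_2$. Give these letters weight $1$, so that $\|x_3\|\le4$. The orientation character $o\colon F\to\Z/2$ equals $1$ on $x_0$ and $0$ on $x_1,x_2,x_3$.

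The surface $N$ has a pseudo-Anosov homeomorphism $f$, for instance the one of Arnoux and Yoccoz \cite{ay}. (A projective plane with $k$ punctures would serve equally well, with $2k$ in place of $6$.) After replacing $f$ by a power, we may assume that it fixes each puncture and that its lifts to the orientation cover include a given orientation-preserving one fixing a base point. Let $f_*$ be the induced automorphism of $F$, and put $w_n=f_*^n(x_0)$. The automorphism $f_*$ preserves $o$ and sends each of $x_1,x_2,x_3$ to a conjugate of itself or of its inverse. Hence
$$o(w_n)=1,\qquad\|w_n^2\|\le1+1+4=6.$$
The length of $w_n$ grows at most exponentially in $n$.

By Thurston's theorem \cite{thurston}, the mapping torus of an orientation-preserving pseudo-Anosov homeomorphism of a punctured orientable surface has a complete hyperbolic metric of finite volume. Its cusps come from the punctures. Apply this to the lift of $f$. The resulting lattice has index two in the torsion-free group $\Gamma=F\rtimes_{f_*}\Z$. By Mostow--Prasad rigidity \cite{prasad}, $\Gamma$ is then the fundamental group of a complete hyperbolic $3$-manifold $M$ of finite volume. An element of $F$ that lies in a cusp subgroup is conjugate to a power of $x_1$, $x_2$ or $x_3$. This holds for its square, and roots in $F$ are unique. In particular $o$ vanishes on such an element.

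\begin{lemma}\label{neck}
There are constants $c,R>0$ such that $\|w_n\|\ge c(n-2R)$ for all $n\ge 1$.
\end{lemma}
\begin{proof}
Let $\widetilde M\to M$ be the infinite cyclic cover with fundamental group $F$. Let $\tau$ be the deck transformation that induces $f_*$, and choose a smooth function $h\colon\widetilde M\to\R$ with $h\circ\tau=h+1$. Let $K_0\subset M$ be the compact set obtained by removing open cusp neighbourhoods, and let $K$ be its closed $1$-neighbourhood. Denote their preimages by $\widetilde K_0$ and $\widetilde K$. On $\widetilde K$ the gradient of $h$ is bounded by a constant $\Lambda$.

Let $\delta\in(0,1)$ be smaller than the injectivity radius at every point of $K_0$. A loop in $\widetilde M$ with $o=1$ does not lie over a cusp neighbourhood, so it passes through a point of $\widetilde K_0$. It is not contractible, so it leaves the $\delta$-ball around that point. Hence it has length at least $\delta$ inside $\widetilde K$.

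Represent $x_0,x_1,x_2$ by geodesic loops $\gamma_0,\gamma_1,\gamma_2$ with a common base point, and choose $R$ with $|h|\le R$ on them. The loop $\tau^n\gamma_0$ is freely homotopic to $w_n$, and $h\ge n-R$ on it.

Let $k=\|w_n\|\ge1$, so that $w_n$ is a product of $k$ conjugates of letters. This gives a map from a sphere $\Sigma$ with $k+1$ holes to $\widetilde M$. It sends one boundary circle to $\tau^n\gamma_0$ and each of the others to some $\gamma_i^{\pm1}$. Cut $\Sigma$ into $3k-1$ triangles, with one vertex on each boundary circle and no other vertices. Straighten the map, keeping the vertices fixed, so that each triangle goes to a geodesic triangle. The boundary loops do not change. A hyperbolic triangle has area at most $\pi$, so the new map $G$ has area at most $3\pi k$.

For almost every $s\in(R,n-R)$, Sard's theorem shows that the level set $\{h\circ G=s\}$ is a finite union of closed curves. Together with the first boundary circle, these curves bound the subsurface $\{h\circ G\ge s\}$. The values of $o$ on their images therefore add up to $o(w_n)=1$. So one of the images has $o=1$, and it has length at least $\delta$ inside $\widetilde K$. The coarea inequality on $G^{-1}(\widetilde K)$ now gives
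$$\delta(n-2R)\le\Lambda\cdot3\pi k.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Lemma \ref{neck}, we have $\|w_n\|\ge m$ for some $n=O(m)$. Let $\ell_n$ be the length of $w_n$, which is at most exponential in $m$. Apply Lemma \ref{rank-two} with $L=\ell_n+6$. The word $w=\Psi(w_n)$ has length $O(\ell_n^2)$, and it satisfies $\|w\|\ge m$ and $\|w^2\|\le6$. This gives the lower bound of order $\log\ell$ on the largest ratio. The upper bound is Nie's reversed inequality.
\end{proof}

By Corollary \ref{curves}, these words give curves $\gamma$ along the boundaries of two unit squares with $A(2\cdot\gamma)\le6$ and $A(\gamma)$ arbitrarily large.

\end{document}
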